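\documentclass{article}

\usepackage[paperwidth=7in, paperheight=10in, textwidth=5.25in, textheight=8.2in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{paralist}
\usepackage{mdframed}
\usepackage{xspace}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}{Definition}[section]

\newcommand{\ground}{\Omega}
\newcommand{\opt}{\mathit{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\rgreedy}{\textsc{Recursive Greedy}\xspace}
\newcommand{\usweep}{\textsc{Uniform Sweep}\xspace}

\title{Weakly Submodular Maximization with Costs:\\ One Induction and a Matching Hard Instance}
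\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g$ be non-negative, monotone and $\gamma$-weakly submodular, and let $c$ be a non-negative modular cost. Harshaw, Feldman, Ward and Karbasi showed how to find a random set of size at most $k$ on which $g-c$ has expected value at least $(1-e^{-\gamma}-\epsilon)g(\opt)-c(\opt)$, using $O(\frac{n}{\epsilon}\log^2\frac1\epsilon)$ queries and no knowledge of $\gamma$. They also showed that the factor $1-e^{-\gamma}$ is optimal.
We give short, self-contained proofs of both statements.
For the first, we solve the problem recursively for $(1-\gamma/k)g-c$ and then take one ordinary greedy step. A single induction covers the deterministic, stochastic and unconstrained algorithms, and a simpler search for $\gamma$ lowers the number of queries to $O(\frac n\epsilon\log\frac1\epsilon)$.
For the second, we use a capped product of two factors, whose marginals can be read off directly. The only probabilistic estimate needed is a union bound.
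\end{abstract}

\section{Introduction}

In feature selection, sensor placement and experimental design, the chosen items bring a benefit with roughly diminishing returns, and each item has a price. This leads to the problem
\begin{equation}\label{eq:problem}
\max_{|S|\le k}\ g(S)-c(S)\enspace,
\end{equation}
in which $g$ is non-negative, monotone and $\gamma$-weakly submodular on $n$ elements, and $c$ is non-negative and modular. The objective can decrease and can be negative, and the plain greedy algorithm has no constant approximation ratio for it.

The main theorem of \citet{HFWK19} is that one can nevertheless find a feasible set $R$ with
\begin{equation}\label{eq:main}
\E[g(R)-c(R)]\ \ge\ (1-e^{-\gamma}-\epsilon)\,g(\opt)-c(\opt)
\end{equation}
using $O(\frac n\epsilon\log^2\frac1\epsilon)$ evaluations of $g$, even when $\gamma$ is unknown. A companion theorem shows that $1-e^{-\gamma}$ cannot be improved with polynomially many evaluations.

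\paragraph{Our Contributions.} We reprove both theorems at full strength and from first principles. Numbered results of \citet{HFWK19} are cited as they appear in the arXiv version.
\begin{enumerate}
\item \textbf{Algorithms.} The original analysis follows a time-dependent potential through six lemmas and treats three algorithms separately. We induct on a statement about \emph{all} functions $g$, and apply the induction hypothesis to $(1-\gamma/k)g$. The inductive step is then the classical greedy recurrence with the cost carried along. There are no potential increments to compute and no series to sum. One sampling lemma and this induction give their Theorems~3, 7 and~9 together (Corollary~\ref{cor:variants}).

\item \textbf{Unknown $\gamma$.} We try equally spaced values of $\gamma$ in place of a geometric sequence. This reduces the proof of their Theorem~10 to three sentences and saves a logarithmic factor. We obtain \eqref{eq:main} with $O(\frac n\epsilon\log\frac1\epsilon)$ evaluations, and with $O(\frac n\epsilon)$ evaluations when $k=n$ (Theorem~\ref{thm:main}).

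\item \textbf{Hardness of Approximation.} The original proof of their Theorems~11 and~12 has fifteen auxiliary statements, including a hypergeometric tail bound and a long case analysis of a product of three factors. The third factor serves to hide information from large queries. We remove it and cap the function instead. The case analysis shrinks to one short paragraph, and a union bound replaces the tail bound (Theorem~\ref{thm:hardness}).
\end{enumerate}

\paragraph{Prior Work}
For $c=0$, the greedy recurrence is due to \citet{NWF78}, and its extension to $\gamma<1$ is due to \citet{DK11}. \citet{SVW17} handled a modular term for $\gamma=1$ by guessing its value on $\opt$. \citet{F21} avoided that guess by letting the weight of $g$ grow during a continuous greedy process. \citet{HFWK19} made this weighting discrete and combined it with the subsampling of \citet{MBKVK15}; see also \citet{BFS14}. Later analyses adapt or refine the same potential argument \citep{RSJ19,LYG21,DKMPVZ24}. \citet{CK26} prove guarantees of a different, curvature-dependent form for objectives that may be negative.

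Our recursion is not a new algorithm. When unrolled it gives the three algorithms of \citet{HFWK19}, and the objectives met along the way are their distorted objectives. The contribution here is the shorter derivation. Equally spaced guesses were used by \citet{FW12} for an unknown curvature.

Oracle hardness for $\gamma=1$ goes back to \citet{NW78}, and hiding a random set from the oracle is a standard method \citep[e.g.,][]{FMV11}. For $\gamma<1$, the only construction we know of is that of \citet{HFWK19}, which \citet{K26} reuses. Our two factors are simplified forms of two of their three. Capping a hard function slightly below $1$ is an idea used by \citet{LLV20} in their instance for $\gamma=1$. We observe that a cap also preserves weak diminishing returns, which is why the third factor can be dropped.

\paragraph{Organization}
Section~\ref{sec:preliminaries} fixes notation. Section~\ref{sec:algorithms} proves the approximation guarantees and Section~\ref{sec:hardness} proves the lower bound; the two can be read independently. Section~\ref{sec:conclusion} concludes.

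\section{Preliminaries}\label{sec:preliminaries}

The ground set $\ground$ has $n$ elements, and $1\le k\le n$. We write $S+u$ for $S\cup\{u\}$ and $f(u\mid S)$ for $f(S+u)-f(S)$, so $f(u\mid S)=0$ when $u\in S$. The cost is $c(S)=\sum_{u\in S}c_u$ with every $c_u\ge0$. Algorithms access $g$ through a value oracle, and we count their queries. The error parameters $\epsilon$ and $\delta$ of our algorithms lie in $(0,1/2]$.

A function $g$ is \emph{monotone} if all its marginals are non-negative. For $\gamma\in[0,1]$, a monotone function is \emph{$\gamma$-weakly submodular} if
\[
\sum_{u\in B\setminus A}g(u\mid A)\ \ge\ \gamma\,\bigl(g(B)-g(A)\bigr)\qquad\text{for all }A\subseteq B\subseteq\ground\enspace.
\]
Let $\cG_\gamma$ be the class of non-negative monotone $\gamma$-weakly submodular functions. It is closed under multiplication by non-negative scalars, and $\cG_\gamma\subseteq\cG_{\gamma'}$ for $\gamma'\le\gamma$.

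Throughout Section~\ref{sec:algorithms}, $\opt$ is an \emph{arbitrary} fixed set of size at most $k$. We never use its optimality, so we may keep it fixed while rescaling $g$. Taking $A=S$ and $B=S\cup\opt$ above and using monotonicity, every $g\in\cG_\gamma$ and every set $S$ satisfy
\begin{equation}\label{eq:weak}
\sum_{u\in\opt}g(u\mid S)\ \ge\ \gamma\,\bigl(g(\opt)-g(S)\bigr)\enspace.
\end{equation}
Finally, we put $q=1-\gamma/k$, so that $0\le q\le1$ and $q^k\le e^{-\gamma}$.

\section{Algorithms}\label{sec:algorithms}

Without costs, a greedy step from $S$ reaches value at least $q\,g(S)+(1-q)g(\opt)$. With costs, the same calculation produces $q\,g(S)-c(S)$ in place of $q\,g(S)$. So the set from which we take the last step should be a good solution for $qg-c$. Since $qg\in\cG_\gamma$, finding such a set is a problem of the same kind, with one step fewer.

\subsection{Recursive Greedy}

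Each step examines a \emph{batch} of elements. We allow two rules for forming it, and associate a number $\theta\in[0,1]$ with each:
\begin{compactitem}
\item the batch is all of $\ground$, and $\theta=1$;
\item the batch consists of $s$ independent uniform draws from $\ground$, and $\theta=1-(1-k/n)^s$.
\end{compactitem}
In both cases, $\theta$ is the probability that the batch meets a given set of size $k$. In Algorithm~\ref{alg:recursive}, the batch rule and the parameters $c$, $k$ and $\gamma$ stay fixed throughout the recursion.

\begin{algorithm}[ht]
\caption{\rgreedy$(g,t)$}\label{alg:recursive}
\begin{algorithmic}
\STATE {\bfseries Input:} utility $g$, number of steps $t$
\IF{$t=0$}
\STATE {\bfseries Return} $\varnothing$
\ENDIF
\STATE $S\gets\rgreedy(qg,\,t-1)$
\STATE Form a fresh batch $B$
\STATE {\bfseries Return} a set $R$ maximizing $g-c$ among $S$ and the sets $S+u$, $u\in B$, preferring $S$ in a tie
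\end{algorithmic}
\end{algorithm}

The effect of the last line is described by a lemma that holds for any set function $f$.

\begin{lemma}\label{lem:step}
Fix a set $S$, and let $R$ maximize $f$ among $S$ and the sets $S+u$ with $u$ in a fresh batch. Then
\[
\E[f(R)]\ \ge\ f(S)+\frac\theta k\sum_{u\in\opt}f(u\mid S)\enspace.
\]
\end{lemma}

\begin{proof}
The gain $f(R)-f(S)$ is the maximum over the batch of $x_u=\max\{f(u\mid S),0\}$. Extend $\opt$ to a set $P\subseteq\ground$ of exactly $k$ elements. If the batch is $\ground$, the gain is at least the average of $x_u$ over $P$. If the batch is sampled, then with probability $\theta$ some draw lands in $P$, and given this, the first such draw is uniform on $P$. Either way, the expected gain is at least $\frac\theta k\sum_{u\in P}x_u\ge\frac\theta k\sum_{u\in\opt}f(u\mid S)$.
\end{proof}

\begin{mdframed}[nobreak=true]
\begin{theorem}\label{thm:induction}
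For every integer $t\ge0$ and every $g\in\cG_\gamma$, the output $R$ of \rgreedy$(g,t)$ has at most $t$ elements and satisfies
\[
\E[g(R)-c(R)]\ \ge\ \theta\Bigl[(1-q^t)\,g(\opt)-\frac tk\,c(\opt)\Bigr]\enspace.
\]
\end{theorem}
\end{mdframed}

\begin{proof}
Each level adds at most one element. We prove the inequality by induction on $t$. For $t=0$ it says that $g(\varnothing)\ge0$.

Let $t\ge1$, and let $S$ be the result of the recursive call. The function $f=g-c$ has $f(u\mid S)\ge g(u\mid S)-c_u$ for every $u$, including $u\in S$, because $c_u\ge0$. Hence Lemma~\ref{lem:step} and \eqref{eq:weak} give
\begin{align*}
\E[g(R)-c(R)\mid S]
&\ge g(S)-c(S)+\frac\theta k\bigl[\gamma\,g(\opt)-\gamma\,g(S)-c(\opt)\bigr]\\
&\ge q\,g(S)-c(S)+\theta\Bigl[(1-q)\,g(\opt)-\frac1k\,c(\opt)\Bigr]\enspace,
\end{align*}
where the second line uses $\theta\le1$ and $g(S)\ge0$. The induction hypothesis for $qg\in\cG_\gamma$ reads
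\[
\E[q\,g(S)-c(S)]\ \ge\ \theta\Bigl[(q-q^t)\,g(\opt)-\frac{t-1}k\,c(\opt)\Bigr]\enspace.
\]
Take expectations in the first inequality and substitute the second.
\end{proof}

\subsection{Deterministic, Stochastic and Unconstrained Variants}

The three guarantees for known $\gamma$ correspond to three choices of batch.

\begin{mdframed}[nobreak=true]
\begin{corollary}\label{cor:variants}
For $g\in\cG_\gamma$, the output $R$ of \rgreedy$(g,k)$ is feasible and satisfies
\[
\E[g(R)-c(R)]\ \ge\ (1-e^{-\gamma}-\eta)\,g(\opt)-c(\opt)\enspace,
\]
with $\eta$ as follows.
\begin{compactenum}[(a)]
\item If the batch is $\ground$, then $\eta=0$. The algorithm is deterministic and makes $O(nk)$ queries.
\item If $s=\lceil\frac nk\ln\frac1\epsilon\rceil$, then $\eta=\epsilon$, with $O(n\log\frac1\epsilon)$ queries.
\item If $k=n$ and $s=1$, then $\eta=0$, with $O(n)$ queries.
\end{compactenum}
\end{corollary}
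\end{mdframed}

\begin{proof}
Since $q^k\le e^{-\gamma}$ and $g$ and $c$ are non-negative, Theorem~\ref{thm:induction} with $t=k$ gives the inequality for every $\eta\ge1-\theta$. We have $\theta=1$ in (a) and (c), and $1-\theta\le e^{-sk/n}\le\epsilon$ in (b). Each of the $k$ levels makes one query for $S$ and one for each element of its batch.
\end{proof}

Unrolled, the recursion is a loop over $t=1,\dots,k$. Step $t$ adds the batch element with the largest value of $q^{k-t}g(u\mid S)-c_u$, provided this value is positive. Thus (a), (b) and (c) are exactly \textsc{Distorted Greedy}, \textsc{Stochastic Distorted Greedy} and \textsc{Unconstrained Distorted Greedy} of \citet{HFWK19}.

\subsection{Guessing Gamma: A Uniform Sweep}

Suppose now that we know only a lower bound $L\in[0,\gamma]$, where $L=0$ is always allowed. Let $\cA$ be an algorithm that takes a guess $\gamma'$ and returns a feasible set. Assume that whenever $g\in\cG_{\gamma'}$, the expected value of $g-c$ on this set is at least $(1-e^{-\gamma'}-\eta)g(\opt)-c(\opt)$. The algorithm \usweep runs $\cA$ for every
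\[
\gamma'\in\{L,\ L+\delta,\ L+2\delta,\ \dots\}\cap[0,1]\enspace,
\]
and returns the output on which $g-c$ is largest.

\begin{lemma}\label{lem:sweep}
For $g\in\cG_\gamma$, \usweep calls $\cA$ at most $1+1/\delta$ times, and its output $R$ satisfies
\[
\E[g(R)-c(R)]\ \ge\ (1-e^{-\gamma}-\eta-\delta)\,g(\opt)-c(\opt)\enspace.
\]
\end{lemma}

\begin{proof}
Among the at most $1+1/\delta$ guesses, some $\gamma'$ lies in $[\gamma-\delta,\gamma]$. For this guess $g\in\cG_{\gamma'}$, and $e^{-\gamma'}\le e^{-\gamma}+\delta$ because $e^{-x}$ is $1$-Lipschitz for $x\ge0$. The returned set is at least as good as the output for $\gamma'$.
\end{proof}

The same proof applies to the geometric sweep of \citet{HFWK19}. Its guesses start at $1$, descend in steps of at most $\delta$, and reach $\max\{\delta,L\}$ or below. It also considers the empty set, which serves as the output for the guess $0$.

We can now prove the main theorem.

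\begin{mdframed}[nobreak=true]
\begin{theorem}\label{thm:main}
There is an algorithm for Problem~\eqref{eq:problem} that does not know $\gamma$, makes $O(\frac n\epsilon\log\frac1\epsilon)$ queries, and returns a set $R$ of size at most $k$ with
\[
\E[g(R)-c(R)]\ \ge\ (1-e^{-\gamma}-\epsilon)\,g(\opt)-c(\opt)\enspace.
\]
When $k=n$, $O(\frac n\epsilon)$ queries suffice.
\end{theorem}
\end{mdframed}

\begin{proof}
Apply Lemma~\ref{lem:sweep} with $L=0$ and $\delta=\epsilon/2$. For $\cA$, take Corollary~\ref{cor:variants}(b) with error $\epsilon/2$, or Corollary~\ref{cor:variants}(c) when $k=n$.
\end{proof}

\section{Hardness Result}\label{sec:hardness}

We now show that $1-e^{-\gamma}$ is optimal even when $c=0$. Like \citet{HFWK19}, we prove this for a smaller class of functions, related to the DR-ratio of \citet{KSCT18}.

\begin{definition}
A function $f$ is \emph{$\gamma$-weakly DR} if $f(u\mid A)\ge\gamma f(u\mid B)$ whenever $A\subseteq B\subseteq\ground$ and $u\notin B$.
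\end{definition}

\begin{observation}\label{obs:dr}
Every monotone $\gamma$-weakly DR function is $\gamma$-weakly submodular.
\end{observation}

\begin{proof}
Add the elements of $B\setminus A$ to $A$ one at a time. The gain from each element $u$, multiplied by $\gamma$, is at most $f(u\mid A)$. Now sum over $u$.
\end{proof}

\begin{mdframed}[nobreak=true]
\begin{theorem}\label{thm:hardness}
Fix $\gamma\in(0,1]$ and $\epsilon>0$. Any algorithm, randomized or not, that achieves expected approximation ratio $1-e^{-\gamma}+\epsilon$ for maximizing a non-negative monotone $\gamma$-weakly DR function under a cardinality constraint must make $2^{\Omega(n)}$ value queries for infinitely many $n$. In particular, no polynomial time algorithm achieves this ratio. The same holds for $\gamma$-weakly submodular functions.
\end{theorem}
\end{mdframed}

The last sentence follows from the first by Observation~\ref{obs:dr}. The hard instances come from the next proposition, which is proved in Section~\ref{sec:construction}.

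\begin{proposition}\label{prop:construction}
Let $\gamma\in(0,1]$, and let $m\ge2$ and $d\ge1$ be integers. Put
\[
k=md\enspace,\qquad q=1-\gamma/k\enspace,\qquad \ell=k\,(1+\gamma^{-1}\ln m)\enspace.
\]
For any ground set $\ground$, there are functions $f_T\colon2^\ground\to[0,1]$, one for each $T\subseteq\ground$ with $|T|\le k$, such that:
\begin{compactenum}[\bf(P1)]
\item $f_T$ is monotone and $\gamma$-weakly DR.
\item $f_T(T)=1-1/m$ if $|T|=k$, and $f_\varnothing(S)\le1-q^k$ if $|S|\le k$.
\item $f_T(S)=f_\varnothing(S)$ if $|S\cap T|\le d$ or $|S|\ge\ell$.
\end{compactenum}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:hardness}]
Fix an integer $m\ge1+1/\epsilon$, and let $d$ tend to infinity. Take $n=\lceil6m\ell\rceil=\Theta(d)$, and let $T$ be a uniformly random subset of $\ground$ of size $k$.

Consider a fixed set $S$. By (P3), $f_T(S)\ne f_\varnothing(S)$ is possible only if $|S|<\ell$ and $T$ contains some $d$ elements of $S$. Any given $d$ elements all lie in $T$ with probability at most $(k/n)^d$, and a set of size less than $\ell$ has at most $\ell^d/d!\le(e\ell/d)^d$ subsets of size $d$. Therefore
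\begin{equation}\label{eq:union}
\Pr[f_T(S)\ne f_\varnothing(S)]\ \le\ \Bigl(\frac{e\ell}d\cdot\frac kn\Bigr)^d\ \le\ \Bigl(\frac e6\Bigr)^d\ \le\ 2^{-d}\enspace.
\end{equation}

Now take an algorithm that makes at most $Q=2^{d/2}$ queries. Fix its random bits and run it on $f_\varnothing$ with cardinality bound $k$. Its queries and its output form at most $Q+1$ sets, none of which depends on $T$. By \eqref{eq:union}, $f_T$ agrees with $f_\varnothing$ on all of them, except with probability at most $(Q+1)2^{-d}$. When they agree, the run on $f_T$ is identical, and by (P2) its output has value at most $1-q^k$. Otherwise the output has value at most $1$.

Averaging over the random bits, we find a fixed $T$ of size $k$ for which the expected value of the output on $f_T$ is at most $1-q^k+(Q+1)2^{-d}$. This is a valid instance by (P1), and its optimum is at least $1-1/m$ by (P2). The approximation ratio is thus at most
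\[
\frac{1-q^k+(Q+1)2^{-d}}{1-1/m}\ \xrightarrow[d\to\infty]{}\ (1-e^{-\gamma})\Bigl(1+\frac1{m-1}\Bigr)\ <\ 1-e^{-\gamma}+\epsilon\enspace.
\]
So for all large $d$, more than $2^{d/2}=2^{\Omega(n)}$ queries are needed.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:construction}}\label{sec:construction}

Fix $T$. Let $b(S)=\max\{|S\cap T|-d,\,0\}$ count the elements of $S\cap T$ beyond the first $d$, and let $a(S)=|S|-b(S)$ count the remaining elements of $S$. Define
\[
r(S)=q^{a(S)}\Bigl(1-\frac{b(S)}k\Bigr)\enspace,\qquad
f_T(S)=1-\max\Bigl\{r(S),\,\frac1m\Bigr\}\enspace.
\]
Adding a new element to $S$ raises exactly one of $a$ and $b$ by $1$ and leaves the other unchanged. Also $0\le b\le k$ and $0<q<1$. Hence $r$ is non-increasing with values in $[0,1]$, and $f_T$ is monotone with values in $[0,1]$.

\paragraph{Property (P1).}
For $u\notin S$, let $D_u(S)=r(S)-r(S+u)$. Then
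\[
D_u(S)=
\begin{cases}
\gamma\,r(S)/k&\text{if adding $u$ raises $a$,}\\
q^{a(S)}/k&\text{if adding $u$ raises $b$.}
\end{cases}
\]
We claim that $D_u(A)\ge\gamma D_u(B)$ whenever $A\subseteq B$ and $u\notin B$. If $u\notin T$, the first line always applies, and the claim holds because $r$ is non-negative and non-increasing. If $u\in T$, the first line applies only when $b(S)=0$, in which case $r(S)=q^{a(S)}$. So $D_u(S)$ always lies between $\gamma q^{a(S)}/k$ and $q^{a(S)}/k$, and the claim follows from $q^{a(A)}\ge q^{a(B)}$.

To account for the cap, note that
\[
f_T(u\mid S)=\min\bigl\{D_u(S),\ \max\{r(S)-1/m,\,0\}\bigr\}\enspace.
\]
Each argument of the minimum is, at $A$, at least $\gamma$ times its value at $B$. For the first this is the claim, and the second is non-negative and non-increasing. Thus $f_T(u\mid A)\ge\gamma f_T(u\mid B)$.

\paragraph{Property (P2).}
If $|T|=k$, then $b(T)=k-d$, so $r(T)\le d/k=1/m$ and $f_T(T)=1-1/m$. If $T=\varnothing$, then $r(S)=q^{|S|}$, which is at least $q^k$ when $|S|\le k$.

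\paragraph{Property (P3).}
If $|S\cap T|\le d$, then $r(S)=q^{|S|}$, just as for $T=\varnothing$. If $|S|\ge\ell$, then $a(S)\ge\ell-k$, and so
\[
r(S)\ \le\ q^{\ell-k}\ \le\ e^{-\gamma(\ell-k)/k}\ =\ 1/m\enspace.
\]
In this case $f_T(S)=1-1/m$ for every $T$, including $T=\varnothing$. \qed

\section{Conclusion}\label{sec:conclusion}

Both sides of the threshold $1-e^{-\gamma}$ follow from simple closure properties. Weak submodularity survives scaling, so the greedy recurrence can be applied recursively in the presence of costs. Weak diminishing returns survive a cap, so a product of two factors is already a hard instance. When $\gamma$ is unknown, the sweep still costs a factor of $1/\epsilon$ in the number of queries, and we do not know whether this is necessary.

\end{document}
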